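# A note on the time scales of noncooperative kinetically constrained models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The infection time and the relaxation time of a noncooperative kinetically constrained model lie between two powers of the vacancy density $q$. Hartarsky and Toninelli asked for the sharp asymptotics of the logarithm of the infection time for general one-dimensional constraints. We show that the exponent need not exist. In fact, up to an integer power of $q$, every scaling law satisfying a mild regularity and computability condition is realized within constant factors, in every dimension. The exponents that do occur are, modulo integers, exactly the limit computable reals, and no algorithm approximates them from the constraint.

## 1. Introduction and results

This note contains three results on kinetically constrained models at low vacancy density. They concern a question left open in the monograph [HT], where the reader will find the background on these models.

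An *update family* $\mathcal U$ is a finite collection of finite nonempty subsets of $\mathbb Z^d\setminus\{0\}$, called rules. Sites are empty or occupied. Whenever $z+U$ is entirely empty for some $U\in\mathcal U$, the site $z$ is resampled at rate $1$, becoming empty with probability $q$. The process is started from its reversible product measure $\mu$. We write $T_{\rm rel}$ for the inverse of its spectral gap, and $\tau_0$ for the infection time, that is, the first time at which the origin is empty.

A family is *noncooperative* if some finite set of vacancies allows every site to be emptied. In dimension one these are the families with two unstable directions, and they form one of the three universality classes. For them, $\log\tau_0$ and $\log T_{\rm rel}$ are of order $\log(1/q)$ ([HT, Theorem 6.2]; see [MMT] for $d=2$).

Sharp asymptotics are known for the basic examples. For the Fredrickson–Andersen one spin facilitated model, $\log\tau_0/\log(1/q)$ tends to $3$ if $d=1$ and to $2$ if $d\ge2$ [CMRT, Sh]. For the East model, $\log\tau_0/\log^2(1/q)$ converges [AD, CMRT]. Hartarsky and Toninelli [HT, Section 6.1] ask for such asymptotics for a general one-dimensional family.

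Our first result says that noncooperative models realize a very large class of scaling laws. Call $\varphi:\mathbb N\to\mathbb Z$ *admissible* if its increments are bounded and a Turing machine computes $\varphi(n)$ using $O(n)$ cells of memory.

**Theorem 1.1.** *Let $d\ge1$ and let $\varphi$ be admissible. There exist a noncooperative update family on $\mathbb Z^d$, a positive integer $a$ and a constant $C$ with the following property. Set*
$$T=q^{-a}\,2^{\varphi(\lfloor\log_2(1/q)\rfloor)}.$$
*Then for all small $q$ and all $t\ge0$,*
$$C^{-1}T\le T_{\rm rel}\le CT,\qquad 1-o(1)-Ct/T\le\mathbb P_\mu(\tau_0>t)\le e^{-t/(CT)},$$
*where $o(1)$ tends to $0$ with $q$ and does not depend on $t$.*

For instance, both time scales may be of order $q^{-a-\sqrt2}$, or $q^{-a}\log^{1/3}(1/q)$, or $q^{-a}\log\log(1/q)$. The second result is that the asymptotics asked for in [HT] do not exist in general.

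**Theorem 1.2.** *For every $d\ge1$ there exist a noncooperative family on $\mathbb Z^d$ and an integer $a$ such that $\log\tau_0/\log(1/q)$ tends in probability to $a+1$ along one sequence $q\to0$, and to $a+2$ along another. The same holds for $T_{\rm rel}$.*

The third result concerns the families for which $\log\tau_0/\log(1/q)$ does converge in probability to a real number, which we call the *exponent*. A real number is *limit computable* if it is the limit of a computable sequence of rationals.

**Theorem 1.3.** *Fix $d\ge1$.*

1. *A real number $\alpha$ is limit computable if and only if, for some integer $a$, $\alpha+a$ is the exponent of a noncooperative family on $\mathbb Z^d$.*
2. *Fix $E>0$. No algorithm, given a noncooperative family on $\mathbb Z^d$ that has an exponent, returns this exponent with error at most $E$.*

**Remark 1.4.** The families we construct have a very large range. Our results do not decide whether $\log\tau_0/\log^2(1/q)$ converges for every one-dimensional family in the class of the East model.

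Embedding computation in a lattice model is a familiar source of irregular behavior. It was used for entropies of subshifts in [HM], for zero temperature limits of Gibbs measures in [CH], and for relaxation times of constrained chains, as functions of their length, in [BGKL]. Uncomputability of exponents for critical bootstrap percolation in higher dimensions is announced in [BBMS].

In our setting the equilibrium is a product measure, and the constraints are monotone. A rule can never check that something is absent, so a machine built from vacancies has no direct test for inequality, and it can duplicate its own parts. By reversibility, it also runs backwards.

The model will relax through mobile droplets. These are produced from immobile *sources*, and the efficient way to convert a source into a droplet is to run a counter machine. The configuration graph of the machine acts as a resistor, whose resistance $R$ we can program. Balancing the production of droplets against their diffusion gives a time proportional to $\sqrt R$.

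## 2. Notation

- A configuration $\eta$ is identified with its set of empty sites.
- The indicator that the constraint at $z$ holds is $c_z$. A flip at $z$ is *legal* if $c_z=1$.
- $\mu_\Lambda$ and $\operatorname{Var}_\Lambda$ are the mean and variance with respect to the sites of $\Lambda$, and $\|\cdot\|$ is the norm of $L^2(\mu)$.
- For a local function $f$, set $\mathcal D_z(f)=\mu(c_z\operatorname{Var}_zf)$ and $\mathcal D(f)=\sum_z\mathcal D_z(f)$. Then $T_{\rm rel}$ is the best constant in $\operatorname{Var}f\le T_{\rm rel}\mathcal D(f)$.
- Intervals are intervals of integers, and $0\in\mathbb N$.

The letter $C$ stands for constants that may depend on the model, but not on $q$, and $\asymp$ means equality up to such constants. We always take $q$ sufficiently small.

## 3. Proof of Theorem 1.1

We take $d=1$ until Section 3.5. The bounds on $\tau_0$ will come from the following standard lemma (see [ADP] and [Sh, Lemma 4.1] for its first part).

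**Lemma 3.1.** *Let $\mathcal V$ be the space of local functions that vanish when $0\in\eta$.*

1. *If $\mu(f^2)\le\bar\tau\,\mathcal D(f)$ for all $f\in\mathcal V$, then $\mathbb P_\mu(\tau_0>t)\le e^{-t/\bar\tau}$.*
2. *If $f\in\mathcal V$ takes values in $[0,1]$, then $\mathbb P_\mu(\tau_0>t)\ge\mu(f^2)-t\mathcal D(f)$.*

*Proof.* The semigroup $Q_t$ of the process killed at $\tau_0$ is self-adjoint and preserves positivity. Its form is the closure of $\mathcal D$ on $\mathcal V$. With $\chi=\mathbf 1_{0\notin\eta}$ we have $\mathbb P_\mu(\tau_0>t)=\mu(\chi Q_t\chi)$, which gives the first part. For the second, $\mu(\chi Q_t\chi)\ge\mu(fQ_tf)$, and we use the spectral theorem with $e^{-x}\ge1-x$. ∎

### 3.1. A counter machine

We may assume $\varphi(0)=0$. Let the integer $\ell\ge1$ bound the absolute increments of $\varphi$, and put
$$r(i)=6\ell i+2\varphi(i),\qquad r'(i)=2\ell i-2\varphi(i).$$
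The increments of $r$ lie in $[4\ell,8\ell]$, and those of $r'$ in $[0,4\ell]$. Let $S\subset\mathbb N$ consist of the integers whose nonzero binary digits all have positions in
$$\bigcup_{i\ge0}\big[r(i),\,r(i)+r'(i+1)-r'(i)\big).$$
With $\lambda=\lfloor\log_2(1/q)\rfloor$, set $N=2^{r(\lambda)}$ and $J=|S\cap[0,N)|=2^{r'(\lambda)}$. Then
$$N\le q^{-8\ell},\qquad NJ\asymp q^{-8\ell},\qquad \sqrt N\asymp q^{-3\ell}2^{\varphi(\lambda)}.\tag{3.1}$$

Whether $n\in S$ can be decided with $O(\log n)$ memory. Languages decidable in logarithmic space are exactly those accepted by deterministic two-way finite automata with several heads [Ha]. We apply this to unary inputs and read the head positions as counters.

This gives a deterministic finite automaton with $m\ge1$ counters ranging over $[0,n]$. It can increment and decrement them, and test whether they equal $0$ or $n$. Started with zero counters, it reaches its accepting state if and only if $n\in S$. We may assume that it resets its counters before accepting, and that the accepting state has no outgoing transition.

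We need a version of this automaton that tests only equalities and may be run in both directions.

**Definition 3.2.** A *machine* is a finite directed multigraph, whose vertices are called *states* and whose edges are called *instructions*. It has integer registers $v=(v_1,\dots,v_{k-1})$, and we set $v_0=0$. Each instruction is labeled either by a test $[v_i=v_j]$ with $0\le i,j<k$, or by an operation $v_i^{\pm}$ that adds $\pm1$ to $v_i$, with $1\le i<k$.

The *configuration graph* $\Gamma$ is an undirected multigraph on the pairs $(s,v)$, where $s$ is a state. A test from $s$ to $s'$ joins $(s,v)$ to $(s',v)$ whenever $v_i=v_j$. An operation from $s$ to $s'$ joins every $(s,v)$ to $(s',v')$, where $v'$ is the result of applying it to $v$. In both cases we call $v_i$ the *position* of the edge. The *norm* of $(s,v)$ is $\max_i|v_i|$.

A word of labels stands for a chain of instructions through new states. The next claim combines transfer loops in the manner of [Mi] with the undoing of a computation, as in [Be].

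**Claim 3.3.** *Using two auxiliary registers $\xi,\zeta$, one can place between two states $s,s'$ a gadget, denoted $[u\ne0]$, with the following properties. Suppose it is entered at $(s,v)$ or at $(s',v)$, with $\xi=\zeta=0$.*

1. *It can be left only at these two vertices.*
2. *It connects them if and only if the register $u$ is nonzero, and then by a path of length at most $C|u|$.*
3. *For every $D\ge1$, at most $CD^{3/2}$ vertices of norm at most $D$ can be reached inside it.*

*Proof.* Take new states $g_1,g_2,g_3$, with the following words:

- $[\xi=0][\zeta=0]$ from $s$ to $g_1$, and the loop $\zeta^+$ at $g_1$;
- $[\xi=0][\zeta=u]$ from $g_1$ to $g_2$;
- the loop $\xi^+\zeta^-\zeta^-$ at $g_2$, and the loop $\xi^-\zeta^+$ at $g_3$;
- two instructions from $g_2$ to $g_3$, labeled $[\xi=0]$ and $[\zeta=0]$.

Attach an identical copy, with states $g'_1,g'_2,g'_3$, to $s'$. Join $g_2$ to $g_2'$ by the bridge $\zeta^-[\zeta=0]\zeta^+$. Only $\xi$ and $\zeta$ change inside the gadget, so the first property holds.

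At $g_1,g_1'$ we always have $\xi=0$. Define the *value* of a vertex to be $2\xi+\zeta$ at $g_2,g_2'$, and $\xi+\zeta$ at $g_3,g_3'$. It equals $u$ on arrival from $g_1$ or $g_1'$. The loops, the bridge and the instruction $[\xi=0]$ preserve it, while $[\zeta=0]$ halves or doubles it. It therefore stays in $u2^{\mathbb Z}$.

Hence at most $C\log(2D)$ values occur at norm at most $D$. Each accounts for at most $CD$ vertices, which proves the third property.

The bridge requires an odd value, so it cannot be crossed if $u=0$. If $u\ne0$, go to $g_2$ with $(\xi,\zeta)=(0,u)$, and follow the loop, forwards or backwards, until $\zeta\in\{0,1\}$. If $\zeta=0$, use $g_3$ to come back to $g_2$ with $(0,u/2)$, and repeat. After at most $C|u|$ steps we have $\zeta=1$. Cross the bridge and retrace these steps in the other copy. ∎

**Proposition 3.4.** *There exists a machine with two distinguished states $\mathsf{first},\mathsf{last}$ and two distinguished instructions $\mathsf{step},\mathsf{exit}$, both labeled $[v_0=v_0]$, and there exist distinct vectors $v(n)$, $n\ge0$, with entries in $\{0,n\}$, such that the following holds. Call the other instructions and their edges ordinary, and let $V_n$ be the set of vertices connected to $(\mathsf{first},v(n))$ by ordinary edges.*

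1. *The sets $V_n$ are disjoint, and the state $\mathsf{last}$ does not occur in them. The only non-ordinary edges meeting them are one step edge between $V_n$ and $V_{n+1}$ for each $n\ge0$, and one exit edge leaving $V_n$ for each $n\in S$. On these edges the registers equal $v(n)$.*
2. *For $D\ge1$, $V_n$ has at most $C(n+1)^kD^{3/2}$ vertices of norm at most $D$.*
3. *For $n\in S$ there is a path from $(\mathsf{first},0)$ to $(\mathsf{last},0)$ of length at most $C(n+1)^k$, whose vertices have norm at most $C(n+1)$. Its non-ordinary edges are the first $n$ step edges and the exit edge of $V_n$, each used once.*

*Proof.* The registers are $u_1,\bar u_1,\dots,u_m,\bar u_m,\xi,\zeta$, so $k=2m+3$. In $v(n)$, all $\bar u_i$ equal $n$ and the other registers vanish. Counter $i$ of the automaton is stored in $u_i$, with $\bar u_i=n-u_i$.

We keep the states of the automaton and replace each transition by a word. The word first checks, by tests $[\,\cdot=0]$ and gadgets $[\,\cdot\ne0]$, that the transition applies. It then updates the counters. An increment is written
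$$[\bar u_i\ne0]\,\bar u_i^-\,u_i^+\,[u_i\ne0],$$
and a decrement is the same word with $u_i$ and $\bar u_i$ exchanged. Finally, we add:

- the loop $\mathsf{step}\ \bar u_1^+\cdots\bar u_m^+[\bar u_1\ne0]$ at $\mathsf{first}$;
- $[u_1=0]\cdots[u_m=0]$ from $\mathsf{first}$ to the starting state;
- $[u_1=0]\cdots[u_m=0]\ \mathsf{exit}$ from the accepting state to $\mathsf{last}$;
- the loop $\bar u_1^-\cdots\bar u_m^-$ at $\mathsf{last}$.

A walk that enters a word and leaves it through the same end leaves the registers unchanged. Crossing the word of a transition, in either direction, preserves the conditions $u_i,\bar u_i\ge0$, $u_i+\bar u_i=n$ and $\xi=\zeta=0$.

Thus the vertices of $V_n$ at states of the automaton are among its $C(n+1)^m$ configurations on input $n$, and the only vertex of $V_n$ at $\mathsf{first}$ is $(\mathsf{first},v(n))$. All other vertices of $V_n$ lie in the words adjacent to these. Claim 3.3 now gives the second property.

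The loop at $\mathsf{first}$ can be followed backwards from $v(n)$ exactly when $n\ge1$. This identifies the step edges. The set $V_n$ has an exit edge exactly when the starting configuration is connected to the accepting one in the undirected sense.

The automaton is deterministic and halts on acceptance, so two adjacent configurations either both lead to acceptance or both do not (cf. [LP]). The exit edge therefore exists if and only if $n\in S$, and the first property follows.

For the third, go $n$ times around the loop at $\mathsf{first}$, follow the accepting run, and go $n$ times around the loop at $\mathsf{last}$. ∎

### 3.2. The update family

Fix the integers
$$b=8\ell(3k+4),\quad W=40kb,\quad \sigma=(k+1)W,\quad H=(k+2)W,\quad B=2H+kW,$$
and the scales
$$R=q^{-b}N,\qquad L=\lceil q^{-\sigma}\sqrt R\,\rceil,\qquad D=\lceil q^{-4b}\rceil.$$
By (3.1), $N^{3k+4}\le q^{-b}$ and $q^{-b}\le R\le q^{-2b}$. We take $a=H+\sigma+b/2+3\ell$. Since $B=H+2\sigma$, the time $T$ of Theorem 1.1 satisfies
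$$T\asymp q^{-H}L\asymp q^{-B}R/L.\tag{3.2}$$

The machine is represented by clusters of vacancies, of the following types:

| Kind | Types | Size |
|---|---|---|
| source | $\mathsf{src}$ | $\sigma$ |
| pebble | $p_0,\dots,p_{k-1}$ | $W$ |
| head | $\mathsf{in}$, $\mathsf{out}$, each state, each ordinary instruction | $H$ |
| head | $\mathsf{step}$ | $H+b$ |
| head | $\mathsf{exit}$ | $H+b+8\ell$ |

Let $n_0$ be the sum of the sizes of all types. Put $\Sigma=\{2,4,\dots,2^{n_0}\}$ and $M=2^{n_0+1}$. Partition $\Sigma$ into sets $\Sigma_{\mathsf t}$ of the prescribed sizes, one for each type $\mathsf t$, with $\Sigma_{\mathsf{src}}$ to the left of all the others.

The *token* of type $\mathsf t$ at position $x\in\mathbb Z$ is $\mathsf t(x)=Mx+\Sigma_{\mathsf t}$. Distinct tokens are disjoint, and we identify a collection of tokens with its union. Write
$$P(v)=\{p_i(v_i):0\le i<k\},\qquad I=[1-H,-1].$$
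Translates of $I$ are called *droplets*.

To declare that a set $X$ *facilitates* a disjoint set $X'$ means to put $X-z$ in $\mathcal U$ for every $z\in X'$. The phrase "$X\leftrightarrow X'$ given $Z$" means that $X\cup Z$ facilitates $X'$ and $X'\cup Z$ facilitates $X$. The family $\mathcal U$ is defined by the following list, for all $x\in\mathbb Z$.

- **(R1)** $\mathsf{src}(x)\leftrightarrow\mathsf{in}(x)$.
- **(R2)** Each of $\mathsf{in}(x)$ and $\mathsf{out}(x)$ facilitates every $p_i(x)$.
- **(R3)** $\mathsf{in}(x)\leftrightarrow\mathsf{first}(x)$ and $\mathsf{last}(x)\leftrightarrow\mathsf{out}(x)$, both given $p_0(x),\dots,p_{k-1}(x)$.
- **(R4)** $s(x)\leftrightarrow s(x+1)$ for every state $s$.
- **(R5)** For a test $e=[v_i=v_j]$ from $s$ to $s'$: $s(x)\leftrightarrow e(x)$ and $e(x)\leftrightarrow s'(x)$, both given $p_i(x),p_j(x)$.
- **(R6)** For an operation $e=v_i^\pm$ from $s$ to $s'$: $s(x)\leftrightarrow e(x)$ given $p_i(x)$; $\ p_i(x)\leftrightarrow p_i(x\pm1)$ given $e(x)$; and $e(x)\leftrightarrow s'(x)$ given $p_i(x\pm1)$.
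- **(R7)** $\mathsf{out}(x)\leftrightarrow Mx+I$.
- **(R8)** A droplet facilitates the two sites adjacent to it.

The resulting rules do not depend on $x$, so $\mathcal U$ is finite. It does not depend on $q$, and it is noncooperative by (R8). The dynamics may use any translate of the list. We refer to the translate by $y$ as *frame $y$*; frames that are congruent modulo $M$ have the same tokens and rules.

**Observation 3.5.**

1. A facilitating set and the set it facilitates lie in a common interval of $2M$ sites.
2. Every facilitating set contains a source, a head or a droplet. The only one with fewer than $H-1$ sites is the source in (R1), and it lies to the left of the sites it facilitates.
3. If $y'+\Sigma$ has two sites in $y+\Sigma+M\mathbb Z$, then $y'\equiv y\pmod M$. Indeed, the differences $2^i-2^j$ with $i\ne j$ and $1\le i,j\le n_0$ are distinct modulo $M$.

### 3.3. Upper bound

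We combine a path argument with a Poincaré inequality for blocks, as in [CMRT]. Using both in order to bound $\tau_0$ without losing a factor $q$ follows [Sh].

A *move* is a pair $\omega=(\Pi,z)$, where $\Pi$ is finite, $z\notin\Pi$ and $c_z(\Pi)=1$. Put $|\omega|=|\Pi|+1$ and
$$\nabla_\omega f(\eta)=f(\eta\cup\Pi\cup\{z\})-f(\eta\cup\Pi).$$
The law of $\eta\cup\Pi$ is $\mu(\,\cdot\mid\Pi\subset\eta)$. Hence, for any event $\mathcal A$ that does not depend on the site $z$,
$$q^{|\omega|}\mu\big(\mathbf 1_{\eta\cup\Pi\in\mathcal A}(\nabla_\omega f)^2\big)=\mu\big(\mathbf 1_{\mathcal A}\mathbf 1_{\Pi\subset\eta}\operatorname{Var}_zf\big)\le\mu\big(\mathbf 1_{\mathcal A}\,c_z\operatorname{Var}_zf\big).\tag{3.3}$$

Let $\Lambda_i=[iL,(i+1)L)$, and let $\mathcal D'(f)$ be the sum of $\mathcal D_z(f)$ over $z\in[-L,3L)$. Write
$$f_y^{\rm src}(\eta)=f\big(\eta\cup(y+\Sigma_{\mathsf{src}})\big),\qquad f_y(\eta)=f\big(\eta\cup(y+I)\big).$$
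Say that $y$ is *clean* in $\eta$ if $\eta$ contains none of the pebbles $y+p_i(x)$ with $0\le i<k$ and $0\le x<N$. We begin with the cost of converting a source into a droplet.

**Proposition 3.6.** *For every local function $f$,*
$$\sum_{y\in\Lambda_1}\mu\big(\mathbf 1_{y\text{ clean}}(f_y-f_y^{\rm src})^2\big)\le Cq^{-B}R\,\mathcal D'(f).$$

*Proof.* For each $n\in S\cap[0,N)$ we construct a sequence of legal flips from $\mathsf{src}(0)$ to $I$, which we call a *route*. To replace a token by another means to empty the new one site by site, and then to fill the old one.

Replace $\mathsf{src}(0)$ by $\mathsf{in}(0)$, create $P(0)$, and replace $\mathsf{in}(0)$ by $\mathsf{first}(0)$. Then follow the path of Proposition 3.4(3). To cross an edge with instruction $e$ and position $x$, walk the head to $x$ by (R4), replace it by $e(x)$, move the pebble if necessary, and replace $e(x)$ by the head of the next state. At the end, walk the head to $0$, replace it by $\mathsf{out}(0)$, erase the pebbles, and replace $\mathsf{out}(0)$ by $I$.

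A route has at most $CN^{k+1}$ flips, all within distance $CN\ll L$ of the origin. Let $\theta(\omega)$ be the signed number of uses of the move $\omega$, averaged over the $J$ routes. Then
$$f_y-f_y^{\rm src}=\sum_\omega\theta(\omega)\nabla_{y+\omega}f.$$

Call a move $(\Pi,z)$ of a route *heavy* if $\Pi\cup\{z\}$ meets $\mathsf{step}(0)$ or $\mathsf{exit}(0)$, and *light* otherwise. There are:

- at most $CN^{k+2}$ light moves, with $|\omega|\le B$ and $\sum|\theta(\omega)|\le CN^{k+1}$;
- at most $CN$ heavy moves of step edges, with $|\omega|\le B+b$ and $|\theta(\omega)|\le C$;
- at most $CJ$ heavy moves of exit edges, with $|\omega|\le B+b+8\ell$ and $|\theta(\omega)|\le C/J$.

Put $w_\omega=N^{k+2}$ for light moves and $w_\omega=1$ for heavy ones. By (3.1),
$$\sum_\omega w_\omega\theta(\omega)^2q^{-|\omega|}\le Cq^{-B}\big(N^{3k+4}+Nq^{-b}+q^{-b-8\ell}/J\big)\le Cq^{-B}R.$$
By the Cauchy–Schwarz inequality, it remains to prove
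$$\sum_{y\in\Lambda_1}\sum_\omega w_\omega^{-1}q^{|\omega|}\mu\big(\mathbf 1_{y\text{ clean}}(\nabla_{y+\omega}f)^2\big)\le C\mathcal D'(f).\tag{3.4}$$
By (3.3), each light move contributes at most $N^{-k-2}\mathcal D'(f)$, which is enough.

In a heavy move $\omega=(\Pi,z)$, the site $z\in[0,M)$ belongs to a head. Moreover, $\Pi$ contains $P(v(n))$ for some $n<N$, and meets no other pebble. Let $\mathcal A(y,\omega)$ be the event that, among the pebbles $y+p_i(x)$ with $0\le x<N$, the configuration contains exactly those of $y+P(v(n))$. This event does not depend on the site $y+z$. If $y$ is clean in $\eta$, then $\eta\cup(y+\Pi)\in\mathcal A(y,\omega)$.

By (3.3), the term $(y,\omega)$ of (3.4) is at most $\mu(\mathbf 1_{\mathcal A(y,\omega)}c_{y+z}\operatorname{Var}_{y+z}f)$. Fix a configuration and the site $y+z$. There are at most $M$ choices of $y$. For each of them the configuration determines $n$, which leaves at most $C$ choices of $\omega$. This proves (3.4). ∎

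Next, we let the droplet sweep a block.

**Claim 3.7.** *Let $y\in\Lambda_1$. Both $\|f_y-f_1\|^2$ and $\|f_y-\mu_{\Lambda_0}f_0\|^2$ are at most $CLq^{-H}\mathcal D'(f)$.*

*Proof.* The droplets $x+I$ and $x-1+I$ are connected through their union by two moves of size $H$. By (3.3),
$$\|f_x-f_{x-1}\|^2\le2q^{-H}\big(\mathcal D_{x-H}(f)+\mathcal D_{x-1}(f)\big).$$
Summing over $1<x\le y$ with the Cauchy–Schwarz inequality gives the first bound.

The droplet $x-1+I$ facilitates $x-1$, so also $\|f_{x-1}-\mu_{x-1}f_{x-1}\|^2\le q^{-H}\mathcal D_{x-1}(f)$. Let $g_x=\mu_{\Lambda_0\cap[x,\infty)}f_x$. Since averaging is a contraction,
$$\|g_x-g_{x-1}\|^2\le Cq^{-H}\big(\mathcal D_{x-H}(f)+\mathcal D_{x-1}(f)\big).$$
As $g_y=f_y$ and $g_0=\mu_{\Lambda_0}f_0$, the second bound follows in the same way. ∎

Let $Y_i(\eta)$ be the set of clean $y$ with $y+\Sigma_{\mathsf{src}}\subset\eta$ and $y+[0,MN)\subset\Lambda_i$. It depends only on $\eta\cap\Lambda_i$. Define
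$$G_i=\{|Y_i|\ge Lq^\sigma/2\}.$$
The number of $y\in\Lambda_i$ with $y+\Sigma_{\mathsf{src}}\subset\eta$ has mean $Lq^\sigma\to\infty$ and variance at most $CLq^\sigma$. The expected number of those not in $Y_i$ is at most $CN(q^W+1/L)Lq^\sigma=o(Lq^\sigma)$. Hence $\mu(G_i)\ge4/5$.

**Proposition 3.8.** *For every local function $f$, we have $\mu(\mathbf 1_{G_1}\operatorname{Var}_{\Lambda_0}f)\le CT\mathcal D'(f)$. If $f\in\mathcal V$, then also $\mu(\mathbf 1_{G_1}f^2)\le CT\mathcal D'(f)$.*

*Proof.* For functions $(F_y)_{y\in\Lambda_1}$, define on $G_1$
$$\langle F_y\rangle(\eta)=\frac1{|Y_1|}\sum_{y\in Y_1}F_y\big(\eta\setminus(y+\Sigma_{\mathsf{src}})\big).$$
Apply Jensen's inequality and the bound $|Y_1|\ge Lq^\sigma/2$. The change of variables that fills the source contributes a factor $(q/(1-q))^\sigma$, so
$$\mu\big(\mathbf 1_{G_1}\langle F_y\rangle^2\big)\le\frac CL\sum_{y\in\Lambda_1}\mu\big(\mathbf 1_{y\text{ clean}}F_y^2\big).$$
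On $G_1$ we have $f=\langle f^{\rm src}_y\rangle$. Let $g$ be either $\mu_{\Lambda_0}f_0$ or $f_1$. Then $f-\langle g\rangle=\langle f_y^{\rm src}-f_y\rangle+\langle f_y-g\rangle$. Proposition 3.6, Claim 3.7 and (3.2) give
$$\mu\big(\mathbf 1_{G_1}(f-\langle g\rangle)^2\big)\le C\big(q^{-B}R/L+Lq^{-H}\big)\mathcal D'(f)\le CT\mathcal D'(f).$$
For the first choice of $g$, the function $\langle g\rangle$ does not depend on $\eta\cap\Lambda_0$, which proves the first inequality. For the second, $f_1=0$ when $f\in\mathcal V$, because $0\in1+I$. ∎

The block inequality we need is a special case of those in [CMRT, MT]. We include its short proof.

**Lemma 3.9.** *For every local function $f$, $\ \operatorname{Var}f\le5\sum_i\mu(\mathbf 1_{G_{i+1}}\operatorname{Var}_{\Lambda_i}f)$.*

*Proof.* Let $h_i$ be the average of $f$ over all blocks to the right of $\Lambda_i$, and let $a_i=\mu(\operatorname{Var}_{\Lambda_i}h_i)$. Then $\operatorname{Var}f=\sum_ia_i$. Put $h_i'=\mu_{\Lambda_{i+1}}(h_{i+1}\mid G_{i+1})$. Since $\mu(G_{i+1})\ge4/5$, the Cauchy–Schwarz inequality and convexity give
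$$(h_i-h'_i)^2\le\tfrac14\operatorname{Var}_{\Lambda_{i+1}}h_{i+1},\qquad \mu(\operatorname{Var}_{\Lambda_i}h'_i)\le\tfrac54\mu(\mathbf 1_{G_{i+1}}\operatorname{Var}_{\Lambda_i}f).$$
Thus $a_i\le\frac52\mu(\mathbf 1_{G_{i+1}}\operatorname{Var}_{\Lambda_i}f)+\frac12a_{i+1}$, and we sum over $i$. ∎

Lemma 3.9 and the translates of Proposition 3.8 yield $T_{\rm rel}\le CT$. For $f\in\mathcal V$,
$$\mu(G_1)\mu(f)^2\le2\mu(\mathbf 1_{G_1}f^2)+2\operatorname{Var}f\le CT\mathcal D(f).$$
Hence $\mu(f^2)\le CT\mathcal D(f)$, and Lemma 3.1(1) completes the upper bound.

### 3.4. Lower bound

The test function will be a distance in configuration space, as in the method of extremal length [Du].

Let $\Lambda=[-L,L]$. A *path* is now a sequence of subsets of $\Lambda$ in which consecutive terms differ by one flip, legal when all sites outside $\Lambda$ are declared empty. We will list some finite sets $\Pi$, called *patterns*, each with a length $\rho(\Pi)$.

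The length of the flip between $\eta$ and $\eta\cup\{z\}$ is the largest $\rho(\Pi)$ with $z\in\Pi\subset\eta\cup\{z\}$, or $0$ if there is none. In particular, a flip that completes $\Pi$ has length at least $\rho(\Pi)$.

For $A\subset\Lambda$, let $f_A(\eta)$ be the minimum of $1$ and the least total length of a path from $\eta\cap\Lambda$ to a configuration meeting $A$. A legal flip changes $f_A$ by at most its length. Therefore
$$\mathcal D(f_A)\le\sum_{z\in\Lambda}q\sum_{\Pi\ni z}q^{|\Pi|-1}\rho(\Pi)^2\le\sum_\Pi|\Pi|\,q^{|\Pi|}\rho(\Pi)^2.\tag{3.5}$$

Let $K=2M(2^H+2)$, and let $\Gamma'$ be the set of vertices of $V_0\cup\dots\cup V_{N-1}$ with norm less than $D$. The patterns are the following, where (P2)–(P4) are taken in every frame $y$ with $|y|\le L+M$.

- **(P1)** Every set of $H$ sites of $\Lambda$ with diameter less than $K$. Its length is $4K/L$.
- **(P2)** Every union of at most $k+3$ tokens with positions in $[-D^2,D^2]$ and total size at least $B+W$. Its length is $1$.
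- **(P3)** The sets $\{s(x),s(x+1)\}\cup P(v)$, for $(s,v)\in\Gamma'$ and $|x|\le D^2$. Their length is $D^{-2}$.
- **(P4)** The sets $\{s(x),e(x)\}\cup P(v)$, for every edge of $\Gamma$ meeting $\Gamma'$, with instruction $e$ and position $x$, and each of its endpoints $(s,v)$. The length is $1/D$ for an ordinary edge, $1/N$ for a step edge, and $1$ for an exit edge.

**Proposition 3.10.** *For every $A\subset\Lambda$, $\ \mathcal D(f_A)\le C/T$.*

*Proof.* All patterns have size at most $C$. Those of (P1) contribute at most $Cq^H/L$ to (3.5). The others contribute at most
$$CLq^B\Big(D^{2(k+3)}q^W+|\Gamma'|D^{-2}+q^b/N+Jq^{b+8\ell}\Big).$$
Each term in parentheses is at most $C/R$. For the first, use the choice of $W$ and $R\le q^{-2b}$. For the second, Proposition 3.4(2) gives
$$|\Gamma'|D^{-2}\le CN^{k+1}q^{2b}\le Cq^b/N.$$
For the last, use (3.1). The result now follows from (3.2). ∎

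Let $\Delta=10MD^2$. Let $\mathcal G$ be the event that $\eta\cap\Lambda$ satisfies the following conditions.

- **(G1)** Every interval of $M$ sites has fewer than $H-1$ vacancies.
- **(G2)** If it contains $y+\Sigma_{\mathsf{src}}$, then $|y|>\Delta$, and every interval of $M$ sites within distance $\Delta$ of $y$ has fewer than $W/4$ vacancies outside this source.
- **(G3)** Each of $[-L,-L/2]$ and $[L/2,L]$ contains at least $L/(4K)$ disjoint, fully occupied intervals of $K$ sites. We call these *zones*.

Condition (G1) fails with probability at most $CLq^{H-1}\le Cq^{W-1-b}$. Condition (G2) fails with probability at most
$$CD^2q^\sigma+CLq^\sigma D^2q^{W/4}\le Cq^{W/4-9b}.$$
By Markov's inequality, (G3) fails with probability at most $Cq$. Thus $\mu(\mathcal G)\to1$.

**Proposition 3.11.** *A path that starts in $\mathcal G$ and has length less than $1$ flips no site of $[-D,D]$.*

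*Proof.* Fix such a path.

*Step 1: isolation from the boundary.* If a zone ever holds $H$ vacancies, some flip in that zone completes a pattern (P1). By (G3), there is therefore a zone on each side of the origin that never holds $H$ vacancies.

Divide such a zone into consecutive cells $Z_0,\dots,Z_{2^H+1}$ of $2M$ sites. By Observation 3.5, every flip in $Z_1,\dots,Z_{2^H}$ is facilitated by a source to its left, since any other rule would produce $H$ vacancies in the zone before or after the flip.

Mark the cells that contain a vacancy. For $1\le i\le2^H$, the mark of $Z_i$ can change only while $Z_{i-1}$ is marked. The marks thus follow a legal path of the East model, which starts with no marks and never has more than $H-1$.

By [CDG], an East path on the positive integers that starts with no vacancies, has a permanent vacancy at $0$, and uses at most $j$ other vacancies at a time, never empties a site beyond $2^j-1$. Hence $Z_{2^H}$ stays fully occupied.

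We have found two intervals of $2M$ sites, one on each side of $(-L/2,L/2)$, that are occupied throughout. No rule reaches across them. We discard everything except the vacancies between them. What remains evolves by flips that are legal on $\mathbb Z$ with no boundary condition, and its initial configuration $\eta_0$ satisfies (G1) and (G2).

*Step 2: reduction to tokens.* For each $y$ with $y+\Sigma_{\mathsf{src}}\subset\eta_0$, let $\mathcal T_y$ be the union of all tokens of frame $y$ with positions in $[-D^2,D^2]$. Two distinct translates of $\Sigma_{\mathsf{src}}$ share at most one site. By (G2), the sets $\mathcal T_y$ are therefore more than $2M$ apart, and they avoid $[-D,D]$.

Let $\Theta_y$ be the collection of these tokens that are currently entirely empty. By (G2), initially $\Theta_y=\{\mathsf{src}(0)\}$, in the coordinates of frame $y$.

We prove by induction along the path that all flips lie in $\bigcup_y\mathcal T_y$, and that each $\Theta_y$ has one of the following forms, with every head at a position in $(-D^2,D^2)$:

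- **(a)** a subset of $\{\mathsf{src}(0),\mathsf{in}(0)\}\cup P(0)$;
- **(b)** $\{\mathsf{in}(0),\mathsf{first}(0)\}$ together with a subset of $P(0)$;
- **(c)** $\{s(x)\}\cup P(v)$;
- **(d)** $\{s(x),s(x+1)\}\cup P(v)$;
- **(e)** $\{s(x),e(x)\}\cup P(v)$, where $e$ and $x$ are the instruction and position of an edge at $(s,v)$;
- **(f)** $\{e(x)\}$ together with $P(v)$, or $P(v')$, or both, where $e$ and $x$ belong to an edge between $(s,v)$ and $(s',v')$.

Define the *current vertex* to be $(\mathsf{first},0)$ in (a) and (b), and $(s,v)$ in (c), (d) and (e). In (f) it keeps its previous value. The induction hypothesis also includes that the current vertex has stayed in $\Gamma'$.

Consider the next flip. Its facilitating set contains a source, a head or a droplet $X$, in some frame. If $X$ met no $\mathcal T_y$, it would be contained in $\eta_0$. By (G1) it would then be one of the initial sources, each of which lies in its $\mathcal T_y$. So $X$ meets some $\mathcal T_y$, and by (G2) fewer than $W/4$ of its sites lie outside $\mathcal T_y$.

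This excludes a droplet, because all sites of $\mathcal T_y$ have the same parity. By Observation 3.5(3), $X$ is a token of frame $y$, and it belongs to $\Theta_y$. It is not of type $\mathsf{out}$, by the induction hypothesis.

The flip therefore uses one of (R1)–(R6) in frame $y$. It takes place in $\mathcal T_y$, and its facilitating set consists of tokens of $\Theta_y$. Tokens of one frame are disjoint. So the flip either leaves $\Theta_y$ unchanged, or adds or removes one token that is facilitated by the others.

*Step 3: the list is preserved.* In each of (a)–(f) there are at most $k+2$ tokens. Three heads have total size at least $B+W$. So do two heads and a source, and two heads and $k+1$ pebbles. Creating any of these combinations would complete a pattern (P2), which is impossible. The remaining changes are as follows.

- From (a), one stays in (a), or creates $\mathsf{first}(0)$. The source must then be absent, and we obtain (b).
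- From (b), one may add or remove a pebble of $P(0)$. If all of $P(0)$ is present, one may also remove either head, obtaining (a) or (c).
- From (c), one can only add a head. Rule (R4) gives (d), while (R5) and (R6) give (e). The state $\mathsf{last}$ does not occur in $\Gamma'$, and $v_0=0$. Hence (R3) applies only if $s=\mathsf{first}$, $x=0$ and $v=0$, and it gives (b).
- From (d) or (e), one can only remove a head, obtaining (c) or (f).
- From (f), a change of pebble under (R6) stays in (f). A head can be added only when there are exactly $k$ pebbles. By (R5) and (R6), the result is (e) for one of the endpoints of the same edge.

*Step 4: the machine does not escape.* By Step 3, the current vertex performs a walk in $\Gamma$ from $(\mathsf{first},0)$. Each step of this walk completes a pattern (P4) of the edge that is crossed.

By Proposition 3.4(1), to leave $\Gamma'$ the walk must cross an exit edge, or cross at least $N$ step edges, or reach norm $D$. The last option takes at least $D$ ordinary edges. Each of the three costs length at least $1$.

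Similarly, a head reaches a new position only through (R4), which completes a pattern (P3). Reaching $\pm D^2$ therefore also costs length at least $1$. This closes the induction, and all remaining flips avoid $[-D,D]$. ∎

By Proposition 3.11, if $A\subset[-D,D]$ then $f_A=1$ on $\mathcal G\cap\{\eta\cap A=\emptyset\}$. By definition, $f_A=0$ when $\eta$ meets $A$.

For $A=\{0\}$, Lemma 3.1(2) and Proposition 3.10 give
$$\mathbb P_\mu(\tau_0>t)\ge\mu(\mathcal G)-q-Ct/T.$$
For $A=[0,1/q]$, the function $f_A$ takes each of the values $0$ and $1$ with probability bounded away from zero. Hence $T_{\rm rel}\ge\operatorname{Var}(f_A)/\mathcal D(f_A)\ge T/C$. This proves Theorem 1.1 for $d=1$.

### 3.5. Higher dimensions

Place the rules of $\mathcal U$ on the first coordinate axis. The resulting process consists of independent copies of the one-dimensional process, one on each line. The Poincaré inequality holds with the same constant by tensorization. The inequality $\mu(f^2)\le CT\mathcal D(f)$ on $\mathcal V$ follows by conditioning on the other lines.

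Now let $b'=2(a+\ell)$, and add the rule $\{\vec u,2\vec u,\dots,b'\vec u\}$ for each of the $2d$ unit vectors $\vec u$. An empty cube of side $b'$ can then empty every site, so the family is noncooperative. Adding rules increases $\mathcal D$, so both upper bounds persist.

For the lower bounds, use the same functions $f_A$ on the first axis. They take values in $[0,1]$, so the new rules increase $\mathcal D(f_A)$ by at most $CLq^{b'}$. Since $L\le CT$ and $T\le q^{-a-\ell}$, this is at most $C/T$. ∎

## 4. Proof of Theorem 1.2

Let
$$\varphi(n)=3\,\big|\{1\le i\le n:\lfloor\log_2i\rfloor\text{ is even}\}\big|.$$
This function is admissible. The ratio $\varphi(n)/n$ tends to $1$ along $n=4^j$, and to $2$ along $n=2\cdot4^j$.

For the family given by Theorem 1.1, $\log(T_{\rm rel}/T)$ is bounded, and $\log(\tau_0/T)$ is bounded in probability as $q\to0$. Taking $q=2^{-n}$ along the two sequences proves the theorem. ∎

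## 5. Proof of Theorem 1.3

Let $\alpha$ be limit computable. Choose a Turing machine that prints, in binary, a sequence of dyadic rationals tending to $\alpha$. Let $\alpha_i$ be the last number it has finished printing after $i$ steps, or $0$ if there is none.

The sequence $\alpha_i$ is bounded and tends to $\alpha$, and $\alpha_i$ has at most $i$ digits. Hence $\varphi(n)=\lfloor\sum_{i<n}\alpha_i\rfloor$ is admissible, and $\varphi(n)/n\to\alpha$. The family of Theorem 1.1 has exponent $a+\alpha$.

Conversely, suppose that a family has exponent $\alpha$. For rational $q$ and $t$, the probability $\mathbb P_\mu(\tau_0>t)$ can be computed to any accuracy. Indeed, finite speed of propagation bounds explicitly the error made by restricting the process to a large box.

For $q=2^{-n}$, compute $\mathbb P_\mu(\tau_0>2^i)$ with error at most $1/4$ for each $i\le n^2$. Let $i_n$ be the least $i$ for which the result is at most $1/2$, or $n^2$ if there is none. Then $i_n/n\to\alpha$. So $\alpha$ and its integer translates are limit computable, which proves the first part.

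For the second part, note that the construction of Section 3 is effective. From a program for $\varphi$, its memory bound and $\ell$, one computes the automaton, the family and the integer $a$.

Fix an integer $\ell>2E$. Given a Turing machine with halting time $h\le\infty$, put $\varphi(n)=\ell\max(n-h,0)$. This function is computed by simulating the machine for $n$ steps, so it is admissible with an explicit memory bound. The corresponding family has exponent $a+\ell$ if the machine halts, and $a$ if it does not. Approximating the exponent within $E$ would therefore solve the halting problem. ∎
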